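\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\LARGE\bf On the Hardness of Planar Split Thickness:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-splittable if it can be made planar by replacing every vertex
with at most~$k$ copies and distributing its edges among them. Eppstein et al.\
proved that recognizing $2$-splittable graphs is NP-hard, even for maximum
degree~15, and asked what happens for smaller degrees.

We give a short proof of their theorem. It starts from ordinary, non-planar
3-SAT and uses the same hexagon gadget for variables and clauses. The proof also
lowers the degree bound to~5, which is optimal, and it extends to
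$k$-splittability of graphs of maximum degree $2k+1$, for every $k\ge2$.
\end{abstract}

\section{Introduction}

One way to draw a non-planar graph without crossings is to let each vertex
appear in several places. Formally, a \emph{$k$-split} of a graph~$G$ is obtained
by replacing every vertex with at least one and at most~$k$ \emph{copies}, and
every edge~$uv$ with one edge from a copy of~$u$ to a copy of~$v$. We call~$G$
\emph{$k$-splittable} if it has a planar $k$-split, and the least such~$k$ is the
\emph{planar split thickness} of~$G$. Eppstein et al.~\cite{EKK} also allow an
edge to be represented more than once. This defines the same parameter, because
surplus edges can be deleted.

The parameter arises in visualization, where an object that is broken into many
pieces is hard to follow. The case $k=1$ is planarity testing. The main
complexity result of Eppstein et al.\ is that the next case is already
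intractable: deciding whether a graph of maximum degree at most~15 has planar
split thickness~2 is NP-hard. This paper gives a simpler proof of that theorem.

\subsection{Related Work}

Planar split thickness goes back to the empire maps of Heawood~\cite{H90}, and it
is one of the \emph{folded covering numbers} of Knauer and Ueckerdt~\cite{KU}.
Two neighboring parameters are also NP-hard to compute: the
\emph{thickness}~\cite{Man}, which is the least number of planar subgraphs that
cover all edges, and the \emph{splitting number}~\cite{FFM}, which counts the
total number of splits.

The only earlier proof of the theorem that we know of is the original
one~\cite{EKK}. It reduces from planar 3-SAT with a cycle through the
clauses~\cite{KLN}. It restricts the splits of a vertex by attaching a~$K_{12}$,
and it examines the faces of the 2-splits of~$K_{12}$ to show that cycles of such
vertices survive. The degree bound then requires inspecting the reduction
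of~\cite{KLN} and replacing~$K_{12}$ with~$K_{7,8}$, whose 2-split is given by a
drawing. We keep three ideas from that proof: attaching a graph to control a
vertex, placing splittable vertices of degree~3 on the edges of a Kuratowski
graph, and detecting inconsistent truth values by a~$K_{3,3}$. The use of large
girth to rule out 2-splits at degree~5 also comes from~\cite{EKK}.

Building a forcing gadget from a minimal no-instance is an idea that
Kratochv\'{\i}l, Savick\'y and Tuza~\cite{KST} used for satisfiability. Closer to
our setting, Lee, Liu and Tsai~\cite{LLT} recently used edge-maximal
yes-instances to prove that thickness~$k$ and outerthickness~$k$ are NP-hard to
recognize for $k\ge3$. Our Lemma~\ref{lem:lock} is in the same spirit. Their
reduction concerns edge partitions and produces vertices of unbounded degree.

\subsection{Our Contribution}

We simplify the proof in two places. First, we ask only that the attached graph
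\emph{connect} the two copies of a vertex. Contracting a path then undoes the
split, so faces play no role. Such a graph is obtained by subdividing one edge of
any minimal non-2-splittable graph, so no special drawing is needed either.
Second, we arrange that a satisfied clause hangs from the rest of the split graph
at a single vertex. Planarity then holds for any formula, and planar 3-SAT, the
clause cycle and the inspection of~\cite{KLN} all disappear. The resulting graphs
have maximum degree~5, which settles the question on small degrees raised
in~\cite{EKK}.

Besides the NP-hardness of 3-SAT, we use Euler's formula, the non-planarity
of~$K_{3,3}$, and the fact that planarity is preserved by taking minors and by
\emph{gluing} two disjoint graphs at one vertex. This suffices for maximum
degree~8. To reach degree~5, we also use the theorem of Erd\H{o}s and
Sachs~\cite{ES} that for all $d,g\ge3$ there is a finite $d$-regular graph of
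girth at least~$g$.

Section~\ref{sec:lock} shows how to forbid the splitting of a vertex, and
Section~\ref{sec:np} gives the reduction and completes the proof.
Section~\ref{sec:k} treats larger~$k$, and Section~\ref{sec:con} lists open
questions.

\section{Unsplittable Vertices}
\label{sec:lock}

We begin with an edge count, which supplies graphs that are not 2-splittable.

\begin{lemma}\label{lem:count}
A $k$-splittable graph with $n$ vertices and girth at least~$g\ge 3$ has fewer
than $\frac{g}{g-2}\,kn$ edges.
\end{lemma}
\begin{proof}
A cycle in a split corresponds to a closed walk without repeated edges in the
original graph, so it has length at least~$g$. By Euler's formula, a planar graph
with $N$ vertices and no cycle shorter than~$g$ has fewer than $\frac{g}{g-2}N$
edges. Here $N\le kn$.
\end{proof}

A \emph{lock} is a 2-splittable graph~$L$ with a \emph{root} vertex~$r$ such
that, in every planar 2-split of~$L$, the copies of~$r$ lie in the same connected
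component.

\begin{lemma}\label{lem:lock}
There is a non-planar lock of maximum degree at most~5 whose root has degree~2.
\end{lemma}
\begin{proof}
A 5-regular graph with $n$ vertices and girth at least~10 has
$\frac52n=\frac{10}{8}\cdot2n$ edges, so by Lemma~\ref{lem:count} it is not
2-splittable. Let~$F$ be an edge-minimal subgraph that is not 2-splittable.
Obtain~$L$ by subdividing an edge~$uw$ of~$F$ with a new vertex~$r$. Since~$F$ is
non-planar, so is~$L$.

By minimality, $F-uw$ has a planar 2-split. Adding two copies of~$r$ as leaves,
one at a copy of~$u$ and one at a copy of~$w$, gives a planar 2-split of~$L$.

Suppose that some planar 2-split of~$L$ has copies of~$r$ in two different
components. Glue these components at the copies of~$r$, and replace the resulting
path of length two through~$r$ with an edge. This gives a planar 2-split of~$F$,
a contradiction.
\end{proof}

To \emph{lock} a vertex~$v$ of a graph, we add a new lock, disjoint from the
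graph, and identify its root with~$v$.

\begin{lemma}\label{lem:unsplit}
Let $G^+$ be obtained from~$G$ by locking every vertex of a set~$S$. Then $G^+$
is 2-splittable if and only if $G$ has a planar 2-split in which every vertex
of~$S$ has only one copy.
\end{lemma}
\begin{proof}
Given such a split of~$G$, take for each $v\in S$ a planar 2-split of its lock,
and glue one copy of the root to~$v$. The result is a planar 2-split of~$G^+$.

Conversely, a planar 2-split of~$G^+$ contains a planar 2-split of each lock. If
$v\in S$ has two copies, they are therefore joined by a path within the split of
the lock of~$v$. These paths are pairwise disjoint, and they meet the split
of~$G$ only at their ends. Contract each of them, and delete the remaining edges
and non-root vertices of the locks. This planar minor is the required split
of~$G$.
\end{proof}

\section{NP-hardness}
\label{sec:np}

Let $\phi$ be a CNF formula in which every clause has at most three literals and
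every literal occurs in at most two clauses. Satisfiability remains NP-hard for
such formulas, by a standard transformation of 3-SAT~\cite{Tov}: if a
variable~$x$ has $t\ge2$ occurrences, replace them with new variables
$x_1,\dots,x_t$, and force these to be equal by the clauses
$\bar x_i\vee x_{i+1}$, with indices modulo~$t$.

A \emph{frame} is a hexagon with a pendant edge at each of its six vertices. Its
leaves form three opposite pairs, which we call \emph{gaps}. A \emph{link} across
a gap is a path that joins the two leaves of the gap and otherwise avoids the
frame. Frames have the following two properties.
\begin{enumerate}
\item[(F1)] A frame together with three disjoint links, one across each gap, is
non-planar. Indeed, it is a subdivision of a hexagon with its three long
diagonals, which is~$K_{3,3}$.
\item[(F2)] A frame together with any number of internally disjoint links is
planar if some gap has no link. Indeed, we can draw one of the other two gaps and
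its links inside the hexagon, and the other one outside.
\end{enumerate}

We now construct a graph~$G$ from~$\phi$. For each variable~$x$, take a frame and
label two of its gaps with~$x$ and~$\bar x$. For each clause, take a frame and
label one gap with each of its literals. Add an edge across every unlabeled gap.
Finally, consider each occurrence of a literal~$\ell$ in a clause~$C$. Let
$\{a,b\}$ be the gap labeled~$\ell$ in the frame of~$C$, and let $\{c,d\}$ be the
gap labeled~$\ell$ in the frame of its variable. Add two new vertices, the
\emph{switches} of this occurrence (see Figure~\ref{fig:switch}):
\[
p,\ \text{adjacent to } a,b,c, \qquad\text{and}\qquad
q,\ \text{adjacent to } a,b,d.
\]
Every leaf of a frame receives at most two new edges, so~$G$ has maximum
degree~3. We call a 2-split of~$G$ \emph{good} if it is planar and every frame
vertex has only one copy.

\begin{figure}[t]
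\centering
\begin{tikzpicture}[scale=1.15,
  fr/.style={circle,fill,inner sep=1.5pt},
  sw/.style={circle,draw,fill=white,inner sep=2.2pt}]
\foreach \s/\n in {0/L,6/R}{
  \begin{scope}[xshift=\s cm]
    \draw (30:.6)--(90:.6)--(150:.6)--(210:.6)--(270:.6)--(330:.6)--cycle;
    \foreach \t in {30,90,150,210,270,330}{
      \draw (\t:.6)--(\t:1.1);
      \node[fr] at (\t:.6) {};
      \node[fr] (\n\t) at (\t:1.1) {};
    }
  \end{scope}
}
\node[sw,label=above:$p$] (p) at (3,1.1) {};
\node[sw,label=below:$q$] (q) at (3,-1.1) {};
\draw (L90)--(p)--(R90);
\draw (L270)--(q)--(R270);
\draw (L90) to[out=-10,in=130] (q);
\draw (L270) to[out=10,in=-130] (p);
\node at (0,1.38) {$a$};
\node at (0,-1.38) {$b$};
\node at (6,1.38) {$c$};
\node at (6,-1.38) {$d$};
\node at (-1.8,0) {clause};
\node at (7.9,0) {variable};
\end{tikzpicture}
\caption{The two switches of one occurrence of a literal. Only the white vertices
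may be split. The edges added at the other gaps are not shown.}
\label{fig:switch}
\end{figure}

\begin{lemma}\label{lem:complete}
Every satisfying assignment of~$\phi$ yields a good split of~$G$.
\end{lemma}
\begin{proof}
Let each clause select exactly one of its true literals. We split each switch by
moving one of its three edges to a second copy. For a selected occurrence we move
$pb$ and~$qb$, and for every other occurrence we move $pc$ and~$qd$. The second
copies have degree~1 and do not affect planarity, so we discard them. What
remains of a selected occurrence is the link $c\,p\,a\,q\,d$ of the variable
frame. What remains of any other occurrence is the pair of links $a\,p\,b$ and
$a\,q\,b$ of the clause frame.

The graph is now a union of \emph{pieces}, each consisting of a frame, the links
just assigned to it, and the edges across its unlabeled gaps. The links in a
piece are internally disjoint, and every piece has a gap without a link: the gap
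of the selected literal for a clause, and the gap of the false literal for a
variable. By~(F2), all pieces are planar.

The variable pieces are pairwise disjoint, and so are the clause pieces. Each
clause piece meets the union of the variable pieces in exactly one vertex, namely
the vertex~$a$ of its selected occurrence. Gluing on the clause pieces one at a
time therefore preserves planarity.
\end{proof}

\begin{lemma}\label{lem:sound}
Every good split of~$G$ yields a satisfying assignment of~$\phi$.
\end{lemma}
\begin{proof}
By~(F1), the frame of each clause~$C$ has a labeled gap $\{a,b\}$ such that no
copy of its switches $p,q$ is adjacent to both~$a$ and~$b$. Let~$C$ select the
literal of one such gap. Then one copy of~$p$ is adjacent to~$a$ and the other
to~$b$, so whichever copy is adjacent to~$c$ joins~$c$ to the frame of~$C$.
Likewise, a copy of~$q$ joins~$d$ to the frame of~$C$. That frame is connected,
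so there is a link across $\{c,d\}$ whose interior uses only the frame of~$C$ and
copies of $p$ and~$q$.

Suppose that one clause selects~$x$ and another selects~$\bar x$. Their two links
are disjoint, and the third gap of the frame of~$x$ has an edge across it. This
contradicts~(F1). Hence all selected literals can be made true simultaneously,
which satisfies~$\phi$.
\end{proof}

Combining these lemmas gives the theorem.

\begin{theorem}\label{thm:main}
Recognizing the graphs of planar split thickness~2 is NP-complete, even among
graphs of maximum degree at most~5.
\end{theorem}
\begin{proof}
The problem is in NP, since we can guess a 2-split and check that it is planar
while the input is not. For hardness, obtain~$G^+$ from~$G$ by locking every
frame vertex with the lock of Lemma~\ref{lem:lock}. This lock is one fixed graph,
independent of~$\phi$, so~$G^+$ can be built in polynomial time. Its maximum
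degree is $3+2=5$. Since~$G^+$ is non-planar, it has planar split thickness~2
exactly when it is 2-splittable. By Lemma~\ref{lem:unsplit}, this holds exactly
when~$G$ has a good split, and by Lemmas~\ref{lem:complete} and~\ref{lem:sound},
exactly when~$\phi$ is satisfiable.
\end{proof}

Other locks work equally well if a larger degree is acceptable. By
Lemma~\ref{lem:count} with $g=4$, the graph $K_{8,8}$ is not 2-splittable.
Starting the proof of Lemma~\ref{lem:lock} from it gives maximum degree~8 without
the Erd\H{o}s--Sachs theorem. For an explicit lock one can take~$K_{12}$, as
in~\cite{EKK}: it is 2-splittable~\cite{H90}, and a planar graph with 66 edges
and at most 24 vertices is a triangulation, hence connected. This gives maximum
degree~14.

\section{Larger Split Thickness}
\label{sec:k}

Every graph of maximum degree at most~$2k$ is $k$-splittable, since assigning at
most two edges to each copy leaves only paths and cycles~\cite{EKK}. The degree
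bound of Theorem~\ref{thm:main} is therefore optimal. Attaching several locks to
a vertex gives the optimal bound for every~$k$.

\begin{theorem}
For every fixed $k\ge2$, recognizing $k$-splittable graphs is NP-complete, even
among graphs of maximum degree at most $2k+1$.
\end{theorem}
\begin{proof}
Membership in NP is again clear. By Lemma~\ref{lem:count}, a $(2k+1)$-regular
graph of girth at least $4k+2$ is not $k$-splittable. Take an edge-minimal
subgraph~$F$ that is not $k$-splittable, and obtain~$L$ by subdividing an edge
of~$F$ with a root~$r$. As in Lemma~\ref{lem:lock}, $L$ has a planar $k$-split in
which~$r$ has just two copies. Moreover, in every planar $k$-split of~$L$, the two
edges at~$r$ end in distinct copies of~$r$ that lie in the same component.
Otherwise, after gluing if necessary, we could merge these two edges into one and
obtain a planar $k$-split of~$F$.

In the graph~$G$ of Section~\ref{sec:np}, attach~$L$ by its root $k-1$ times to
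every frame vertex and $k-2$ times to every switch. The resulting graph~$G^+$ has
maximum degree $3+2(k-1)=2k+1$. A good split of~$G$ extends to a planar $k$-split
of~$G^+$ by gluing, because each attached~$L$ adds one copy to its root.
Conversely, given a planar $k$-split of~$G^+$, remove the attached graphs one at
a time, each time first contracting a path in it between two copies of its root.
Each step leaves a planar $k$-split of the remaining graph in which that root has
one copy fewer. We end with a good split of~$G$, and Lemmas~\ref{lem:complete}
and~\ref{lem:sound} finish the proof.
\end{proof}

\section{Conclusion}
\label{sec:con}

We derived the hardness of planar split thickness directly from 3-SAT, using a
contraction argument and a hexagon gadget. For every $k\ge2$, the same reduction
shows that $k$-splittability jumps from trivial at maximum degree~$2k$ to
NP-complete at maximum degree $2k+1$.

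Our lock of maximum degree~5 comes from a minimality argument, and it would be
interesting to find a small explicit one. We also do not know whether a similar
reduction shows that thickness~2 is NP-hard to recognize at maximum degree~5.

\begin{thebibliography}{10}

\bibitem{EKK}
D.~Eppstein, P.~Kindermann, S.~Kobourov, G.~Liotta, A.~Lubiw, A.~Maignan,
D.~Mondal, H.~Vosoughpour, S.~Whitesides, and S.~Wismath.
On the planar split thickness of graphs.
\emph{Algorithmica} 80(3), 977--994 (2018). arXiv:1512.04839.

\bibitem{ES}
P.~Erd\H{o}s and H.~Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\emph{Wiss.\ Z.\ Univ.\ Halle, Math.-Nat.} 12(3), 251--258 (1963).

\bibitem{FFM}
L.~Faria, C.~M.~H. de~Figueiredo, and C.~F.~X. de~Mendon\c{c}a Neto.
Splitting number is NP-complete.
\emph{Discrete Appl.\ Math.} 108, 65--83 (2001).

\bibitem{H90}
P.~J. Heawood.
Map-colour theorem.
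\emph{Quart.\ J.\ Pure Appl.\ Math.} 24, 332--338 (1890).

\bibitem{KU}
K.~Knauer and T.~Ueckerdt.
Three ways to cover a graph.
\emph{Discrete Math.} 339(2), 745--758 (2016).

\bibitem{KLN}
J.~Kratochv\'{\i}l, A.~Lubiw, and J.~Ne\v{s}et\v{r}il.
Noncrossing subgraphs in topological layouts.
\emph{SIAM J.\ Discrete Math.} 4(2), 223--244 (1991).

\bibitem{KST}
J.~Kratochv\'{\i}l, P.~Savick\'y, and Zs.~Tuza.
One more occurrence of variables makes satisfiability jump from trivial to
NP-complete.
\emph{SIAM J.\ Comput.} 22(1), 203--210 (1993).

\bibitem{LLT}
P.-H. Lee, T.-C. Liu, and M.-T. Tsai.
Determining the outerthickness of graphs is NP-hard.
arXiv:2602.07607 (2026).

\bibitem{Man}
A.~Mansfield.
Determining the thickness of graphs is NP-hard.
\emph{Math.\ Proc.\ Cambridge Philos.\ Soc.} 93(1), 9--23 (1983).

\bibitem{Tov}
C.~A. Tovey.
A simplified NP-complete satisfiability problem.
\emph{Discrete Appl.\ Math.} 8(1), 85--89 (1984).

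\end{thebibliography}

\end{document}
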